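\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Optimal Integrability of $k$-Plurisubharmonic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$k$-plurisubharmonic functions, complex truncated Laplacians, Monge-Amp\`ere equation, quaternionic Hessians}

\begin{abstract}
We prove that $k$-plurisubharmonic functions on a Hermitian manifold of dimension $n$ are locally in $L^p$ for every $p<n/(k-1)$, which is the best possible range. We also find all the Sobolev spaces that contain these functions locally. The method applies to quaternionic $m$-subharmonic functions as well, where the critical exponent is $2$ for every $m\geq2$.
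\end{abstract}

\maketitle

\section{Introduction}

A subharmonic function in $\C^n$ differs locally from the Newtonian potential of a measure by a harmonic function. It is therefore as integrable as the kernel $|z|^{2-2n}$, that is, it belongs to $L^p_{\rm loc}$ for $p<n/(n-1)$. Plurisubharmonic functions belong to $L^p_{\rm loc}$ for every finite $p$. For the classes that lie between these two there is no linear representation formula, and the question arises whether the radial fundamental solution is still the least integrable member of the class.

This question was raised by B\l ocki \cite{Bl} for $m$-subharmonic functions, the subsolutions of the complex $m$-Hessian equation. He proved integrability for $p<n/(n-m)$ and conjectured it for $p<nm/(n-m)$. Dinew and Ko\l odziej \cite{DK} confirmed the conjecture for functions that are bounded near the boundary, and the general case is the subject of the recent preprint \cite{Pre}.

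Here we answer the question for the other standard family of intermediate classes. Let $\omega$ be a Hermitian metric and let $\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of $dd^cu=i\partial\bar\partial u$ with respect to $\omega$. The function $u$ is \emph{$k$-plurisubharmonic} if
\begin{equation}\label{eq.inf}
\lambda_1+\dots+\lambda_k=\inf_{L}\ \tr^\omega_L(dd^cu)\geq0,
\end{equation}
where $L$ ranges over the complex $k$-planes and $\tr_L^\omega$ is the trace on $L$. For non-smooth $u$ the condition is understood in the sense of currents, see Definition \ref{def.kpsh}. For the Euclidean metric it says that $u$ is subharmonic on every affine complex $k$-plane. These functions appear, under several names, in the $\bar\partial$-problem \cite{Ho}, in calibrated geometry and $q$-convexity \cite{HL2,Ve}, and, for $k=n-1$, in the study of balanced and Gauduchon metrics \cite{ToW}.

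The fundamental solution for \eqref{eq.inf} is $-|z|^{2-2k}$, which is locally in $L^p$ exactly when $p<n/(k-1)$. Restriction to $k$-planes only gives the range $p<k/(k-1)$. Our first result closes this gap.

\begin{theorem}\label{thm.main}
Let $(X,\omega)$ be a Hermitian manifold of complex dimension $n$, let $2\leq k\leq n-1$, and let $u$ be $k$-plurisubharmonic in $X$. Then
\[
u\in L^p_{\rm loc}(X)\quad\text{for }1\leq p<\frac{n}{k-1},
\qquad
|Du|\in L^p_{\rm loc}(X)\quad\text{for }1\leq p<\min\Big\{2,\frac{2n}{2k-1}\Big\}.
\]
Both statements fail at the endpoint in Euclidean $\C^n$.
\end{theorem}

Nothing is assumed about the boundary values of $u$ or about its singular set. Theorem \ref{thm.main} is a special case of the following estimate. We write $W^{\gamma,p}$ for the Sobolev--Slobodeckij spaces and set
\[
\gamma_k(p)=\min\Big\{\frac2p,\ \frac{2n}{p}-2k+2\Big\}.
\]

\begin{theorem}\label{thm.sobolev}
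Let $\omega$ be a smooth Hermitian metric on $\overline B_4\subset\C^n$ and let $2\leq k\leq n-1$. Assume that $1\leq p<\infty$ and $0\leq\gamma<\gamma_k(p)$. Then every $k$-plurisubharmonic function $u$ in $B_4$ satisfies
\[
\|u\|_{W^{\gamma,p}(B_1)}\leq C\|u\|_{L^1(B_4)},
\]
where $C$ depends only on $n,k,p,\gamma$ and $\omega$. For the Euclidean metric this fails whenever $\gamma\geq\max\{\gamma_k(p),0\}$.
\end{theorem}

The two terms in $\gamma_k(p)$ come from $\log|z_1|$ and $-|z|^{2-2k}$. Thus, on the Sobolev scale, these two functions are the only obstructions to regularity. On compact manifolds we obtain the following consequence.

\begin{corollary}\label{cor.compact}
Let $(X,\omega)$ be a compact Hermitian manifold, let $\eta$ be a smooth real $(1,1)$-form, and let $k,p,\gamma$ be as in Theorem \ref{thm.sobolev}. Every $u\in L^1(X)$ with $(\eta+dd^cu)\wedge\omega^{k-1}\geq0$ satisfies $\|u\|_{W^{\gamma,p}(X)}\leq C(1+\|u\|_{L^1(X)})$. On this set of functions, convergence in $L^1$ implies convergence in $W^{\gamma,p}$.
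\end{corollary}

We now compare \eqref{eq.inf} with some related conditions.

\begin{enumerate}
\item Every $m$-subharmonic function is $(n-m+1)$-plurisubharmonic, and the members of the larger class are also called weakly $m$-subharmonic, see \cite{Di}. Theorem \ref{thm.main} shows that B\l ocki's original exponent $n/(n-m)$ is the exact one for the larger class. The arguments of \cite{Bl,DK} use the positivity of the measures $(dd^cu)^m\wedge\omega^{n-m}$, which is lost in this class.

\item Suppose that the $l$ smallest eigenvalues of the \emph{real} Hessian in $\R^N$ have nonnegative sum, with $2<l\leq N$. Then $u$ is a subsolution of the $q$-Laplacian with $q-1=(N-1)/(l-1)$, and the optimal exponent follows from \cite{Li}; compare \cite{TrW}. There is no such reduction for \eqref{eq.inf}, since $\log|z_1|$ is not $q$-subharmonic for any $q>2$.

\item A function in $\R^8=\C^4$ is Cayley-plurisubharmonic \cite{HL2} if its Hessian has nonnegative trace on all Cayley $4$-planes. Complex $2$-planes are Cayley \cite{HL1}, so Theorem \ref{thm.main} places these functions in $L^p_{\rm loc}$ for $p<4$. This is optimal, because the Hessian of $-|x|^{-2}$ has nonnegative trace on every $4$-plane.
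\end{enumerate}

In quaternionic space the fundamental solution is no longer the worst case. Sroka \cite{Sr} proved that quaternionic plurisubharmonic functions are in $L^p_{\rm loc}$ for $p<2$, and that this is sharp. We show that the same range holds for all the quaternionic $m$-subharmonic classes (see \cite{AAB}) with $m\geq2$.

\begin{theorem}\label{thm.quat}
Let $2\leq m\leq n$ and let $u$ be quaternionic $m$-subharmonic in $B_4\subset\mathbb H^n$. If $1\leq p<2$ and $0\leq\gamma<4/p-2$, then
\[
\|u\|_{W^{\gamma,p}(B_1)}\leq C(n,p,\gamma)\|u\|_{L^1(B_4)}.
\]
In particular, $u\in L^p_{\rm loc}$ for $p<2$ and $|Du|\in L^p_{\rm loc}$ for $p<4/3$. All these ranges are optimal.
\end{theorem}

\begin{remark}
We make no claim about weak-type estimates at the critical exponents.
\end{remark}

The proofs are based on mean values of the Hessian. Each of the linear operators in \eqref{eq.inf} sends $u$ to a nonnegative measure. Hence the mean of $dd^cu$ over a ball can be close to equality in \eqref{eq.inf} only if one of these measures is small on the whole ball. A Liouville theorem excludes this when the density of the Riesz measure decays on larger concentric balls. We count the balls where this decay occurs by testing against a solution of a Monge-Amp\`ere equation. Between such scales, the density is almost as well behaved as that of a plurisubharmonic function.

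Several ingredients come from earlier work. Concentrating Monge-Amp\`ere mass near prescribed points is Demailly's technique \cite{De2}, and auxiliary Monge-Amp\`ere equations are used for other operators in \cite{DK,GPT}. Lemma \ref{lem.CLN} is a version of the Chern--Levine--Nirenberg inequality \cite[Chapter III]{De}; another version is used in \cite{Pre}. Blow-up arguments for densities of subsolutions are developed in \cite{Chu,HL3}, and our choice of scales is the classical device of P\'olya peaks.

Section \ref{sec.prelim} contains notation and three basic lemmas. In Section \ref{sec.decay} we study the scales at which the density decays, and in Section \ref{sec.kpsh} we prove Theorems \ref{thm.main} and \ref{thm.sobolev} and Corollary \ref{cor.compact}. The quaternionic case is treated in Section \ref{sec.quat}.

\section{Preliminaries}\label{sec.prelim}

We identify real $(1,1)$-forms at a point with Hermitian matrices, so that $\beta=dd^c|z|^2$ is the identity. For a positive definite form $g$ and a complex $k$-plane $L$ we have
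\begin{equation}\label{eq.restriction}
(H\wedge g^{k-1})|_L=\tfrac1k(\tr^g_LH)\,g^k|_L .
\end{equation}
We say that $H$ is \emph{$k$-positive} if $\tr_L^gH\geq0$ for all $L$, and we write $\tr^gH$ for the full trace. We assume throughout that $2\leq k\leq n-1$, and we put $j=n-k$.

A real $(l,l)$-form $S$ is positive, written $S\geq0$, if its restriction to each complex $l$-plane is nonnegative. In that case $S\wedge\Theta\geq0$ for every strongly positive $(n-l,n-l)$-form $\Theta$, and in particular for every product of $n-l$ semipositive $(1,1)$-forms. See \cite[Chapter III]{De} for these facts and for the basic properties of positive currents.

\begin{definition}\label{def.kpsh}
A real function $u\in L^1_{\rm loc}$ is $k$-plurisubharmonic if the current $dd^cu\wedge\omega^{k-1}$ is positive, that is,
\[
\int u\,dd^c(\omega^{k-1}\wedge\Theta)\geq0
\]
for every smooth, compactly supported, strongly positive $(j,j)$-form $\Theta$.
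\end{definition}

\begin{lemma}\label{lem.algebra}
Let $H$ be $k$-positive, with eigenvalues $\lambda_1\leq\dots\leq\lambda_n$ with respect to $g$. Then $|\lambda_i|\leq k\tr^gH$ for all $i$. If the kernel of $H$ has dimension at least $k-1$, then $H\geq0$.
\end{lemma}

\begin{proof}
We have $\lambda_k\geq0$, and so $\lambda_1+\dots+\lambda_{n-1}\geq0$. Therefore $0\leq\lambda_n\leq\tr^gH$, and $\lambda_1\geq-(k-1)\lambda_n$. For the second statement, a negative eigenvalue together with $k-1$ zero eigenvalues would have negative sum.
\end{proof}

Let $u$ be $k$-plurisubharmonic in $B_4$. By Lemma \ref{lem.algebra}, applied to $\pm H$, the bundle map $H\mapsto H\wedge\omega^{k-1}$ is injective, so it has a smooth left inverse. Positive currents have measure coefficients, and hence so does $dd^cu$. Its Radon--Nikodym density is $k$-positive almost everywhere, as we see by testing with a countable dense set of planes. Using Lemma \ref{lem.algebra} again, we can write
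\begin{equation}\label{eq.polar}
dd^cu=H\mu,\qquad \mu=\tr^\omega(dd^cu)\geq0,\qquad |H|\leq C,
\end{equation}
where $H(y)$ is $k$-positive with respect to $\omega(y)$ for $\mu$-almost every $y$. In particular, the Euclidean Laplacian satisfies $|\Delta u|\leq C\mu$.

Since $u$ is a subsolution of the linear elliptic operator $\tr^\omega dd^c$, which has smooth coefficients, $\operatorname{ess\,sup}_{B_3}u$ and $\mu(B_3)$ are both at most $C\|u\|_{L^1(B_4)}$. To prove Theorem \ref{thm.sobolev} we may therefore subtract a constant, normalize, and assume that
\begin{equation}\label{eq.normal}
u\leq0\ \text{ in }B_3,\qquad \|u\|_{L^1(B_3)}\leq1,\qquad \mu(B_3)\leq1 .
\end{equation}

The following notation will be used both in $\C^n$ and in $\mathbb H^n$. For a nonnegative measure $\mu$ in $\R^N$, $N\geq3$, we define the density
\[
\theta(x,r)=r^{2-N}\mu(B_r(x)).
\]
By Fubini's theorem, for every Borel set $G$,
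\begin{equation}\label{eq.fubini}
\int_G\theta(x,r)\,dx\leq Cr^2\mu(G+B_r).
\end{equation}
We fix a radial function $\rho\in C_c^\infty(B_1)$, $\rho\geq0$, with integral one and positive on $\overline B_{1/2}$. We put $\rho_r=r^{-N}\rho(\cdot/r)$ and $u_r=u*\rho_r$. A radius is \emph{dyadic} if it belongs to $\{1,\frac12,\frac14,\dots\}$.

\begin{lemma}\label{lem.means}
Let $u\in L^1(B_3)$ satisfy $|\Delta u|\leq C\mu$. Then, for $x\in B_2$, $r\leq1$ and $l=0,1,2$,
\begin{equation}\label{eq.means}
|D^l(u_{r/2}-u_r)(x)|\leq Cr^{-l}\theta(x,r).
\end{equation}
Consequently, for $1\leq p<\infty$ and $0\leq\gamma<2$,
\begin{equation}\label{eq.sum}
\|u\|_{W^{\gamma,p}(B_1)}\leq C\|u\|_{L^1(B_3)}+C\sum_{r\ {\rm dyadic}}r^{-\gamma}\|\theta(\cdot,r)\|_{L^p(B_1)}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\rho_{1/2}-\rho$ is radial and has integral zero. By the mean-value property, its Newtonian potential $\kappa$ belongs to $C_c^\infty(B_1)$. Hence $u_{r/2}-u_r=r^{2-N}\kappa(\cdot/r)*\Delta u$, and \eqref{eq.means} follows. Now write $u=u_1+\sum_r(u_{r/2}-u_r)$ in $L^1(B_1)$, and apply to each term the inequality $\|w\|_{W^{\gamma,p}}\leq C\|w\|_{L^p}^{1-\gamma/2}\|w\|_{W^{2,p}}^{\gamma/2}$.
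\end{proof}

Next we bound $dd^cu$ against powers of the Hessian of a plurisubharmonic function. The metric need not be K\"ahler.

\begin{lemma}\label{lem.CLN}
Assume \eqref{eq.normal}, and let $\psi$ be smooth and plurisubharmonic in $B_3$, with $-M\leq\psi\leq0$. Then
\[
\int_{B_2}dd^cu\wedge\omega^{k-1}\wedge(dd^c\psi)^j\leq CM^j .
\]
\end{lemma}

\begin{proof}
We may take $M=1$. Let $T_l=(dd^c\psi)^l$ and
\[
I_l(R)=\int_{B_R}(-u)\,\omega^{n-l}\wedge T_l .
\]
Fix $0\leq l\leq j-1$, radii $R'<R\leq3$, and $\chi\in C_c^\infty(B_R)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{R'}$. For $\Xi=\chi^2\omega^{n-l-1}$ we have
\[
e^{-\psi}dd^c(e^\psi\Xi)=dd^c\psi\wedge\Xi+i\partial\psi\wedge\bar\partial\psi\wedge\Xi+2\operatorname{Re}(i\partial\psi\wedge\bar\partial\Xi)+dd^c\Xi .
\]
Restrict the last three terms to a complex $(n-l)$-plane $W$, and let $t$ be the norm of $\partial\psi|_W$. Since $|\bar\partial\Xi|\leq C\chi$, their sum is at least
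\[
(c\chi^2t^2-C\chi t-C)\,\omega^{n-l}|_W\geq-C\omega^{n-l}|_W.
\]
As $T_l$ is strongly positive, we get
\[
dd^c(e^\psi\Xi)\wedge T_l\geq e^{-1}\chi^2\omega^{n-l-1}\wedge T_{l+1}-C\omega^{n-l}\wedge T_l\qquad\text{in }B_R.
\]
The form $T_l$ is closed, so Definition \ref{def.kpsh} with $\Theta=e^\psi\chi^2\omega^{j-l}\wedge T_l$ gives $\int(-u)\,dd^c(e^\psi\Xi)\wedge T_l\leq0$. It follows that $I_{l+1}(R')\leq CI_l(R)$. After $j$ steps we reach $I_j(5/2)\leq CI_0(3)\leq C$.

Finally, let $\chi\geq0$ be supported in $B_{5/2}$ and equal to one on $B_2$. The integral in the statement is at most $\int u\,dd^c(\chi\omega^{k-1})\wedge T_j\leq CI_j(5/2)$.
\end{proof}

We will also use the following two results on the Monge-Amp\`ere equation. Existence is due to Caffarelli, Kohn, Nirenberg and Spruck \cite{CKNS}, and the estimate to Ko\l odziej \cite{Ko}.

\begin{theorem}\label{thm.MA}
Let $f\in C^\infty(\overline B_4)$ be positive. There is a plurisubharmonic $\phi\in C^\infty(\overline B_4)$ with $\det(\phi_{a\bar b})=f$ in $B_4$ and $\phi=0$ on $\partial B_4$. For every $q>1$,
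\[
-C(n,q)\|f\|_{L^q(B_4)}^{1/n}\leq\phi\leq0 .
\]
\end{theorem}

\section{Scales of decay}\label{sec.decay}

The starting point is a Liouville theorem for Hessians that satisfy \eqref{eq.inf} with equality on a fixed plane.

\begin{lemma}\label{lem.liouville}
Let $g$ be a constant Hermitian metric and let $\tau$ be a closed real $(1,1)$-current in $\C^n$ with $\tr^g_{L'}\tau\geq0$ for all $k$-planes $L'$. Assume that
\[
(\tr^g\tau)(B_R)=o(R^{2n-2})\qquad\text{as }R\to\infty,
\]
and that $\tr^g_L\tau=0$ for one $k$-plane $L$. Then $\tau=0$.
\end{lemma}

\begin{proof}
After a linear change of variables, $g=\beta$ and $L$ is spanned by the first $k$ coordinate vectors. The hypotheses are preserved by mollification, so we may assume that $\tau=dd^cV$ with $V$ smooth.

The function $h=\sum_{a=1}^nV_{a\bar a}$ is nonnegative. Since $\sum_{a\leq k}V_{a\bar a}=0$, it is harmonic on each translate of $L$, and hence constant there. Thus, for $a\leq k$ and every $b$,
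\[
\Delta V_{a\bar b}=4h_{a\bar b}=0 .
\]
By Lemma \ref{lem.algebra} we have $|V_{a\bar b}|\leq Ch$, and the means of $h$ over large balls tend to zero. Therefore $V_{a\bar b}=0$ for $a\leq k$. The kernel of $\tau$ then has dimension at least $k$ at every point, and $\tau\geq0$ by Lemma \ref{lem.algebra}.

For a closed positive $(1,1)$-form, Lelong's theorem \cite[Chapter III]{De} says that $R^{2-2n}\int_{B_R}h$ is nondecreasing in $R$. Its limit at infinity is zero, so $h=0$ and $\tau=0$.
\end{proof}

We now make this quantitative. Let $u$, $H$ and $\mu$ be as in \eqref{eq.polar}, and fix $0<\eps<1$. From now on constants may depend on $n,k,\omega$ and $\eps$, but not on $u$.

\begin{lemma}\label{lem.strict}
There are a power of two $K\geq2$ and constants $c>0$ and $0<s_1\leq1/(4K)$ with the following property. If $x\in B_1$, $0<s\leq s_1$, and
\begin{equation}\label{eq.decay}
\theta(x,2^ls)\leq2^{-l\eps}\,\theta(x,s)\qquad\text{for all integers $l$ with }1\leq2^l\leq K,
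\end{equation}
then
\begin{equation}\label{eq.strict}
\inf_L\int_{B_{Ks}(x)}\tr_L^\omega H\,d\mu\geq c\,\mu(B_s(x)).
\end{equation}
\end{lemma}

\begin{proof}
Suppose not. For each $i\geq1$ there are then $u_i$, $x_i$, $s_i\leq8^{-i}$ and $L_i$ for which \eqref{eq.decay} holds with $K=2^i$, while \eqref{eq.strict} fails on $L_i$ with $c=1/i$. In particular, the density $\theta_i$ of $u_i$ at $(x_i,s_i)$ is positive.

Put $v_i(z)=u_i(x_i+s_iz)/\theta_i$, and let $\omega_i(z)$ have the coefficient matrix of $\omega(x_i+s_iz)$. Then $v_i$ is $k$-plurisubharmonic for $\omega_i$. The currents $\tau_i=dd^cv_i$ and the measures $\mu_i=\tr^{\omega_i}\tau_i$ satisfy
\[
\mu_i(B_1)=1,\qquad \mu_i(B_{2^l})\leq2^{l(2n-2-\eps)}\quad(0\leq l\leq i),\qquad (\tr^{\omega_i}_{L_i}\tau_i)(B_{2^i})<\frac1i,
\]
and $|\tau_i|\leq C\mu_i$. Along a subsequence, $L_i\to L$, the metrics $\omega_i$ converge locally uniformly to a constant metric $g$, and $\tau_i\to\tau$ weakly as measures.

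The traces pass to the limit, because their coefficients converge locally uniformly. Thus $\tau$ satisfies the hypotheses of Lemma \ref{lem.liouville}. Here $\tr_L^g\tau=0$ because the measures $\tr^{\omega_i}_{L_i}\tau_i$ are nonnegative and their masses tend to zero. But $(\tr^g\tau)(\overline B_1)\geq1$, a contradiction.
\end{proof}

Let $\mathcal D_s$ be a partition of the space into congruent half-open cubes of diameter $s$. The next lemma limits the number of cubes in which \eqref{eq.decay} can hold with a large density.

\begin{lemma}\label{lem.count}
Assume \eqref{eq.normal} and let $s\leq s_1$. Let $x_i\in B_1$ be points that satisfy \eqref{eq.decay} and lie in different cubes of $\mathcal D_s$. Then
\[
\Big(\sum_i\theta(x_i,s)^{n/k}\Big)^{k/n}\leq Cs^{2-2k-\eps}.
\]
\end{lemma}

\begin{proof}
Put $a_i=\theta(x_i,s)^{1/k}$ and $\Sigma=\sum_ia_i^n$. The sum is finite, and we may assume that $\Sigma>0$. Choose $q>1$ with $2j/q\geq2j-\eps$, and a nonnegative $\zeta\in C_c^\infty(B_2)$ equal to one on $B_1$. For $\delta>0$ small enough, the function
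\[
f(z)=\delta+\sum_ia_i^n\,\zeta\Big(\frac{z-x_i}{s}\Big)
\]
satisfies $\|f\|_{L^q(B_4)}\leq Cs^{2n/q}\Sigma$. Let $\phi$ be given by Theorem \ref{thm.MA} and let $\psi=\phi*\rho_{4Ks}$, which is defined in $B_3$. Lemma \ref{lem.CLN} yields
\begin{equation}\label{eq.upper}
\int_{B_2}dd^cu\wedge\omega^{k-1}\wedge(dd^c\psi)^j\leq Cs^{2j-\eps}\,\Sigma^{j/n}.
\end{equation}

We now bound the integral over $B_{Ks}(x_i)$ from below. If $y\in B_{Ks}(x_i)$ and $z\in B_s(x_i)$, then $|y-z|\leq2Ks$, and so $\rho_{4Ks}(y-z)\geq cs^{-2n}$. Since $dd^c\phi\geq0$, it follows that
\[
dd^c\psi\geq A_i:=cs^{-2n}\int_{B_s(x_i)}(\phi_{a\bar b})(z)\,dz\qquad\text{in }B_{Ks}(x_i).
\]
The function $\det^{1/n}$ is concave and homogeneous of degree one on semipositive Hermitian matrices. Hence $(\det A_i)^{1/n}\geq ca_i$. Moreover, the form
\[
(dd^c\psi)^j-A_i^j=(dd^c\psi-A_i)\wedge\sum_{l=0}^{j-1}(dd^c\psi)^l\wedge A_i^{j-1-l}
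\]
is strongly positive in this ball.

By \eqref{eq.restriction} and \eqref{eq.strict}, the constant $(k,k)$-form
\[
S_i=\int_{B_{Ks}(x_i)}H\wedge\omega^{k-1}\,d\mu
\]
satisfies $S_i\geq c\,\mu(B_s(x_i))\beta^k$. Also $\beta^k\wedge A_i^j\geq(\det A_i)^{j/n}\beta^n$, by the inequality of arithmetic and geometric means. Combining these facts, we obtain
\[
\int_{B_{Ks}(x_i)}dd^cu\wedge\omega^{k-1}\wedge(dd^c\psi)^j
\geq c\,\frac{S_i\wedge A_i^j}{\beta^n}
\geq c\,\mu(B_s(x_i))\,a_i^j=c\,s^{2n-2}a_i^n .
\]

The integrand is a nonnegative measure, and the balls $B_{Ks}(x_i)\subset B_2$ have bounded overlap. Summing over $i$ and using \eqref{eq.upper}, we find $s^{2n-2}\Sigma\leq Cs^{2j-\eps}\Sigma^{j/n}$. Since $j=n-k$, this is the claim.
\end{proof}

\section{$k$-Plurisubharmonic functions}\label{sec.kpsh}

We can now estimate the density at every scale, whether or not \eqref{eq.decay} holds there.

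\begin{lemma}\label{lem.density}
Assume \eqref{eq.normal}. For $1\leq p<\infty$, $0<\eps<1$ and every dyadic $r$,
\[
\|\theta(\cdot,r)\|_{L^p(B_1)}\leq Cr^{\gamma_k(p)-2\eps},
\]
where $C$ depends only on $n,k,\omega,p$ and $\eps$.
\end{lemma}

\begin{proof}
For $p=1$ this follows from \eqref{eq.fubini}. Observe that $\gamma_k(p)=2/p$ for $p\leq(n-1)/(k-1)$, and in particular for $1\leq p\leq n/k$. By H\"older's inequality, it is therefore enough to consider $p\geq n/k$.

For $x\in B_1$, let $s(x)$ be the largest of the dyadic radii $s\in[r,1]$ that maximize $s^\eps\theta(x,s)$. The Borel sets $G_s=\{x\in B_1:s(x)=s\}$ partition $B_1$, and
\begin{equation}\label{eq.peak}
\theta(x,r)\leq(s/r)^\eps\,\theta(x,s)\qquad\text{for }x\in G_s .
\end{equation}
If $s>s_1$, then $\theta(x,s)\leq C$, and \eqref{eq.peak} and \eqref{eq.fubini} give
\begin{equation}\label{eq.large}
\int_{G_s}\theta(x,r)^p\,dx\leq Cr^{-\eps(p-1)}\int_{B_1}\theta(x,r)\,dx\leq Cr^{2-\eps p}.
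\end{equation}

Let now $s\leq s_1$. Since $Ks\leq1$, every point of $G_s$ satisfies \eqref{eq.decay}. In each cube $Q\in\mathcal D_s$ that meets $G_s$, choose $x_Q\in Q\cap G_s$ such that
\[
\theta_Q:=\theta(x_Q,s)\geq\tfrac12\sup_{Q\cap G_s}\theta(\cdot,s).
\]
We have $Q+B_r\subset B_{2s}(x_Q)$. Thus, by \eqref{eq.fubini} and \eqref{eq.decay} with $l=1$,
\begin{equation}\label{eq.cube}
\int_Q\theta(x,r)\,dx\leq Cr^2\mu(B_{2s}(x_Q))\leq Cr^2s^{2n-2}\theta_Q .
\end{equation}
We use \eqref{eq.peak} for the remaining $p-1$ powers of $\theta(x,r)$. Since $p\geq n/k$, Lemma \ref{lem.count} then gives
\begin{equation}\label{eq.small}
\int_{G_s}\theta(x,r)^p\,dx\leq C(s/r)^{\eps p}\,r^2s^{2n-2}\sum_Q\theta_Q^p
\leq Cr^{2-\eps p}s^{2n-2-(2k-2)p}.
\end{equation}

As $r\leq s\leq1$, the right-hand sides of \eqref{eq.large} and \eqref{eq.small} are at most
\[
Cr^{-\eps p}\max\big\{r^2,\ r^{2n-(2k-2)p}\big\}=Cr^{p\gamma_k(p)-\eps p}.
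\]
The number of values of $s$ is $1+\log_2(1/r)\leq Cr^{-\eps p}$, and the lemma follows.
\end{proof}

The next two examples show that $\gamma_k(p)$ cannot be improved. In both of them $\omega=\beta$.

\begin{example}\label{ex.pole}
For $\delta>0$, the complex Hessian of $-(|z|^2+\delta)^{1-k}$ has eigenvalues
\[
1-\frac{k|z|^2}{|z|^2+\delta},\ 1,\ \dots,\ 1,
\]
up to a positive factor. These functions are $k$-plurisubharmonic, and so is their $L^1_{\rm loc}$ limit $-|z|^{2-2k}$. The limit is not in $L^{n/(k-1)}(B_1)$. By the Sobolev embedding, it is not in $W^{\gamma,p}(B_1)$ when $\gamma\geq\max\{2n/p-2k+2,0\}$.
\end{example}

\begin{example}\label{ex.log}
The function $\log|z_1|$ is plurisubharmonic, and hence $k$-plurisubharmonic. As a function on $\C$, its $W^{2/p,p}$ seminorm on $\{t<|z_1|<2t\}$ is positive and independent of $t$. It is therefore not in $W^{2/p,p}$ near $0\in\C$. The same is true near $0\in\C^n$, as we see by integrating against a test function in the other variables.
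\end{example}

\begin{proof}[Proof of Theorem \ref{thm.sobolev}]
We may assume \eqref{eq.normal}. Choose $\eps$ with $0<2\eps<\gamma_k(p)-\gamma$. By Lemma \ref{lem.density}, the sum in \eqref{eq.sum} is bounded by a convergent geometric series, which proves the estimate. The last statement follows from Examples \ref{ex.pole} and \ref{ex.log}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We have $\gamma_k(p)>0$ exactly when $p<n/(k-1)$, and $\gamma_k(p)>1$ exactly when $p<\min\{2,2n/(2k-1)\}$. Apply Theorem \ref{thm.sobolev} in coordinate balls, with $\gamma=0$ and $\gamma=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.compact}]
In a coordinate ball, choose a constant $A$ with $A\beta\geq\eta$. Then $u+A|z|^2$ is $k$-plurisubharmonic there, and the estimate follows from Theorem \ref{thm.sobolev} and a finite covering. For the convergence, use the estimate with some $\gamma'\in(\gamma,\gamma_k(p))$ and the compactness of the embedding $W^{\gamma',p}(X)\subset W^{\gamma,p}(X)$.
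\end{proof}

\section{Hessian operators in quaternionic space}\label{sec.quat}

We identify $\mathbb H^n$ with $\R^N$, $N=4n$, and denote by $J_1,J_2,J_3$ its three complex structures, which are orthogonal and skew-symmetric. The hyperhermitian part of a real symmetric matrix $M$ is
\[
\Pi(M)=\frac14\Big(M+\sum_{l=1}^3J_l^tMJ_l\Big).
\]
The map $\Pi$ is an orthogonal projection for the Frobenius norm $|\cdot|$. The eigenvalues of $\Pi(M)$ are $n$ numbers $\lambda_1,\dots,\lambda_n$, each repeated four times.

A smooth function $u$ is \emph{quaternionic $m$-subharmonic} if the elementary symmetric functions $\sigma_1,\dots,\sigma_m$ of these numbers are nonnegative for $M=D^2u$. A function $u\in L^1_{\rm loc}$ is quaternionic $m$-subharmonic if its mollifications are. The classes decrease with $m$, so we only need the estimate for $m=2$.

Since $\tr M=4\sum\lambda_i$ and $|\Pi(M)|^2=4\sum\lambda_i^2$, the conditions $\sigma_1,\sigma_2\geq0$ amount to
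\begin{equation}\label{eq.qinf}
\tr M-2|\Pi(M)|=\inf_{A\in\mathcal A}\tr(AM)\geq0,
\end{equation}
where $\mathcal A=\{I-2E:\ E=\Pi(E),\ |E|=1\}$. The eigenvalues of such an $E$ have multiplicities divisible by four. Hence every $A\in\mathcal A$ is semipositive and has rank at least $N-4$.

In what follows $u$ is quaternionic $2$-subharmonic in $B_4$, with $\|u\|_{L^1(B_4)}\leq1$, and $\theta$ is the density of $\mu=\Delta u$. Then $\mu(B_3)\leq C$, and $\nu_A=\tr(AD^2u)$ is a nonnegative measure for each $A\in\mathcal A$. The counterpart of Lemma \ref{lem.strict} requires faster decay.

\begin{lemma}\label{lem.qstrict}
For $0<\eps<1$ there are a power of two $K\geq2$ and $c>0$, depending only on $n$ and $\eps$, with the following property. If $x\in B_1$, $s\leq1/(4K)$, and
\begin{equation}\label{eq.qdecay}
\theta(x,2^ls)\leq2^{-l(2+\eps)}\,\theta(x,s)\qquad\text{for all integers $l$ with }1\leq2^l\leq K,
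\end{equation}
then $\nu_A(B_{Ks}(x))\geq c\,\mu(B_s(x))$ for all $A\in\mathcal A$.
\end{lemma}

\begin{proof}
Otherwise, rescaling as in Lemma \ref{lem.strict}, we find $2$-subharmonic functions $v_i$ in $B_{2^i}$ and matrices $A_i\in\mathcal A$ such that $\mu_i=\Delta v_i$ and $\nu_i=\tr(A_iD^2v_i)$ satisfy
\[
\mu_i(B_1)=1,\qquad\mu_i(B_{2^l})\leq2^{l(N-4-\eps)}\quad(0\leq l\leq i),\qquad\nu_i(B_{2^i})\to0 .
\]
Along a subsequence, $A_i\to A\in\mathcal A$ and $\mu_i\to\mu_\infty\neq0$, with $\mu_\infty(B_R)=o(R^{N-4})$. From $\tr(A_iD^2\mu_i)=\Delta\nu_i$ we get $\tr(AD^2\mu_\infty)=0$.

By Liouville's theorem for nonnegative solutions, each mollification of $\mu_\infty$ is constant on the translates of the range of $A$. This range has dimension at least $N-4$. Hence $\mu_\infty(B_R)\geq cR^{N-4}$ for large $R$, a contradiction.
\end{proof}

The Monge-Amp\`ere equation is replaced here by the divergence structure of
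\[
P(M)=(\tr M)^2-4|\Pi(M)|^2=(\tr M)^2-|M|^2-\sum_{l=1}^3\tr(MJ_l^tMJ_l).
\]
For smooth $v$ and skew-symmetric $J$ we have, summing over repeated indices,
\begin{align*}
(\Delta v)^2-|D^2v|^2&=\partial_a\partial_b(v_av_b)-\Delta|Dv|^2,\\
\tr(D^2v\,J^tD^2v\,J)&=J_{ca}J_{db}\,\partial_a\partial_d(v_bv_c).
\end{align*}
If $v$ is $2$-subharmonic, then $P(D^2v)\geq0$, and integration against a cutoff gives
\begin{equation}\label{eq.null}
\int_{B_{3/2}}P(D^2v)\,dx\leq C\int_{B_2}|Dv|^2\,dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.quat}]
Call $a>0$ \emph{admissible} if there is a constant $C=C(n,a)$ such that
\begin{equation}\label{eq.adm}
\|\theta(\cdot,r)\|_{L^2(B_1)}\leq Cr^{-a}
\end{equation}
for all $u$ as above and all dyadic $r$. Clearly $a=N$ is admissible. We claim that if $a$ is admissible, then so is $(a-1)_++\eps$, for every $0<\eps<1$.

Covering $B_2$ by balls of radius $1/4$ and rescaling, we see that \eqref{eq.adm} also holds on $B_2$. Summing \eqref{eq.means} with $l=1$, we obtain
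\begin{equation}\label{eq.grad}
\|Du_t\|_{L^2(B_2)}\leq Ct^{-1-a}\qquad\text{for dyadic }t.
\end{equation}

Fix a dyadic $r$. We partition $B_1$ into sets $G_s$ as in the proof of Lemma \ref{lem.density}, now maximizing $s^{2+\eps}\theta(x,s)$. On $G_s$ we have $\theta(x,r)\leq(s/r)^{2+\eps}\theta(x,s)$. If $s>1/(4K)$, this and \eqref{eq.fubini} give $\int_{G_s}\theta(x,r)^2dx\leq Cr^{-\eps}$.

If $s\leq1/(4K)$, then \eqref{eq.qdecay} holds on $G_s$. Choose $x_Q$ and $\theta_Q$ as before, and let $t=4Ks$. For $y\in B_s(x_Q)$ we have $\rho_t(y-\cdot)\geq cs^{-N}$ on $B_{Ks}(x_Q)$. By Lemma \ref{lem.qstrict},
\[
\tr(AD^2u_t(y))\geq cs^{-N}\nu_A(B_{Ks}(x_Q))\geq cs^{-2}\theta_Q\qquad\text{for all }A\in\mathcal A .
\]
In view of \eqref{eq.qinf}, this gives $P(D^2u_t)\geq cs^{-4}\theta_Q^2$ on $B_s(x_Q)$. These balls lie in $B_{3/2}$ and have bounded overlap, so \eqref{eq.null} and \eqref{eq.grad} imply
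\[
s^{N-4}\sum_Q\theta_Q^2\leq Cs^{-2-2a}.
\]
Estimate \eqref{eq.cube} holds with $N$ in place of $2n$, and therefore
\[
\int_{G_s}\theta(x,r)^2\,dx\leq C(s/r)^{2+\eps}\,r^2s^{N-2}\sum_Q\theta_Q^2
\leq Cr^{-\eps}s^{2-2a}\leq Cr^{-\eps-2(a-1)_+}.
\]
There are at most $Cr^{-\eps}$ values of $s$, and the claim follows.

Applying the claim finitely many times, we find that every $a>0$ is admissible. H\"older's inequality, \eqref{eq.fubini} and \eqref{eq.adm} now give
\[
\|\theta(\cdot,r)\|_{L^p(B_1)}\leq Cr^{4/p-2-a}\qquad\text{for }1\leq p\leq2\text{ and }a>0,
\]
and the estimate follows from \eqref{eq.sum}.

For optimality, consider $-|q_1|^{-2}$, where $q_1$ is the first quaternionic coordinate. This is a subharmonic function of $q_1\in\R^4$. For each of its mollifications, one of the $\lambda_i$ is nonnegative and the others vanish, so it is $m$-subharmonic for every $m$. It is not in $L^2$ near the origin. By the Sobolev embedding in $\R^4$, it is not in $W^{4/p-2,p}$ near the origin for any $1\leq p<2$.
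\end{proof}

\begin{thebibliography}{99}

\bibitem{AAB} H. Amal, S. Asserda and M. Barloub, \emph{The Hessian equation in quaternionic space}, arXiv:2310.16774.

\bibitem{Bl} Z. B\l ocki, \emph{Weak solutions to the complex Hessian equation}, Ann. Inst. Fourier 55 (2005), 1735--1756.

\bibitem{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations. II}, Comm. Pure Appl. Math. 38 (1985), 209--252.

\bibitem{Chu} J. Chu, \emph{Quantitative stratification of $F$-subharmonic functions}, Comm. Anal. Geom. 29 (2021).

\bibitem{De} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book, 2012.

\bibitem{De2} J.-P. Demailly, \emph{A numerical criterion for very ample line bundles}, J. Differential Geom. 37 (1993), 323--374.

\bibitem{Di} S. Dinew, \emph{$m$-subharmonic and $m$-plurisubharmonic functions: on two problems of Sadullaev}, Ann. Fac. Sci. Toulouse Math. 31 (2022).

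\bibitem{DK} S. Dinew and S. Ko\l odziej, \emph{A priori estimates for complex Hessian equations}, Anal. PDE 7 (2014), 227--244.

\bibitem{GPT} B. Guo, D. H. Phong and F. Tong, \emph{On $L^\infty$ estimates for complex Monge-Amp\`ere equations}, Ann. of Math. 198 (2023), 393--418.

\bibitem{HL1} F. R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982), 47--157.

\bibitem{HL2} F. R. Harvey and H. B. Lawson, \emph{An introduction to potential theory in calibrated geometry}, Amer. J. Math. 131 (2009), 893--944.

\bibitem{HL3} F. R. Harvey and H. B. Lawson, \emph{Tangents to subsolutions: existence and uniqueness, Part I}, Ann. Fac. Sci. Toulouse Math. 27 (2018), 777--848.

\bibitem{Ho} L.-H. Ho, \emph{$\bar\partial$-problem on weakly $q$-convex domains}, Math. Ann. 290 (1991), 3--18.

\bibitem{Ko} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998), 69--117.

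\bibitem{Li} P. Lindqvist, \emph{On the definition and properties of $p$-superharmonic functions}, J. Reine Angew. Math. 365 (1986), 67--79.

\bibitem{Pre} \emph{Optimal integrability of $m$-subharmonic functions, complex Hessian equations and applications}, preprint (2026), arXiv:2612.11316.

\bibitem{Sr} M. Sroka, \emph{Weak solutions to the quaternionic Monge-Amp\`ere equation}, Anal. PDE 13 (2020); arXiv:1807.02482.

\bibitem{ToW} V. Tosatti and B. Weinkove, \emph{The Monge-Amp\`ere equation for $(n-1)$-plurisubharmonic functions on a compact K\"ahler manifold}, J. Amer. Math. Soc. 30 (2017), 311--346.

\bibitem{TrW} N. S. Trudinger and X.-J. Wang, \emph{Hessian measures II}, Ann. of Math. 150 (1999), 579--604.

\bibitem{Ve} M. Verbitsky, \emph{Plurisubharmonic functions in calibrated geometry and $q$-convexity}, Math. Z. 264 (2010), 939--957.

\end{thebibliography}

\end{document}
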